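\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dual}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Hierarchies of Manakov--Santini Type:\\ a Criterion for Commutativity and a Complete\\ Classification on Laurent Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szablikowski attached a hierarchy of Manakov--Santini type to a pair of linear operators on a commutative algebra and proved that four identities of Rota--Baxter type suffice for its flows to commute. We find conditions that are necessary as well as sufficient. When the first operator maps the unit to a scalar, they reduce to one Nijenhuis identity. We then solve them for arbitrary continuous operators on formal Laurent series. Apart from multiplication operators, the solutions are, up to scaling and a scalar shift, projections determined by a coordinate and a quadratic vector field. Exactly seven nontrivial hierarchies preserve a simple pole of the Lax function, and two of them lie outside the known list. We derive the corresponding $(2+1)$-dimensional systems and show that all seven are mapped onto the Manakov--Santini hierarchy by a transformation of hodograph type.

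\medskip\noindent
\emph{Key words:} Manakov--Santini hierarchy; Rota--Baxter identity; Nijenhuis operator; classical $r$-matrix; integrable $(2+1)$-dimensional systems

\smallskip\noindent
\emph{2020 Mathematics Subject Classification:} 37K10; 37K30; 17B38
\end{abstract}

\section{Introduction}

The Manakov--Santini system \cite{MS} extends the dispersionless Kadomtsev--Petviashvili equation to Lax pairs of non-Hamiltonian vector fields, and it gives a local description of Lorentzian Einstein--Weyl structures in three dimensions \cite{DFK}. Its hierarchy has a Lax--Sato form \cite{B1,BCC} in which Laurent series are projected onto their polynomial parts. Szablikowski \cite{Sz} replaced these projections by linear operators $\cP$ and $\cR$ on a commutative algebra. He proved that the flows commute if the operators obey four identities of Rota--Baxter type, and he listed the solutions that truncate a Laurent series at a fixed power. Conditions of this kind, like the modified Yang--Baxter equation \cite{BS,Sem} and the Adler--Kostant--Symes scheme for vector fields \cite{HPBP}, are only sufficient. They do not tell us which hierarchies the construction can produce. Related classifications of Rota--Baxter operators, on the Witt algebra \cite{GLBJ} and on Laurent polynomials \cite{Kh}, assume that the operator is homogeneous or monomial.

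Our purpose is to determine exactly when the construction of \cite{Sz} works. Theorem~\ref{crit} gives necessary and sufficient conditions on $\cP$ and $\cR$, and shows that all the flows commute as soon as the first two do. In Section~\ref{sec3} we relate these conditions to the Nijenhuis identity and show that they are strictly weaker than those of \cite{Sz}. In Section~\ref{sec4} we solve them on the field of Laurent series, assuming only that the operators are continuous (Theorem~\ref{class}). We then single out the hierarchies that preserve the usual form of the Lax function, relate them to the Manakov--Santini hierarchy, and write down the systems for the two cases not contained in \cite{Sz}.

\section{Generalized hierarchy}

Throughout, $\A$ is a commutative associative $\C$-algebra with unit, $\partial$ is a derivation of $\A$, and $\cP,\cR\colon\A\to\A$ are linear maps. Functions of the spatial variable are elements of $\A[[x]]$, to which linear and bilinear maps are extended coefficientwise. We call a pair $\Psi=(L,M)^{\rm T}$ of such functions \emph{nondegenerate} if
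\[
J:=\partial L\,M_x-L_x\,\partial M
\]
is invertible. The hierarchy of \cite{Sz} is
\begin{equation}\label{hier}
\Psi_{t_n}=\cP\bigl(J^{-1}\partial (L^n)\bigr)\Psi_x-\cR\bigl(J^{-1}(L^n)_x\bigr)\partial\Psi,\qquad n\geqslant1.
\end{equation}
Two flows \emph{commute at} $\Psi$ if the two mixed derivatives of $\Psi$, computed from \eqref{hier} by the chain rule, agree. They \emph{commute} if this holds at every nondegenerate pair.

Let $\g$ be the free $\A[[x]]$-module with basis $\partial_x$, $\partial$. It is a Lie algebra, in which the bracket of $X=a\partial_x+b\partial$ and $Y=c\partial_x+d\partial$ is
\begin{equation}\label{br}
[X,Y]=(ac_x-ca_x+b\partial c-d\partial a)\,\partial_x+(ad_x-cb_x+\dual{b,d})\,\partial,
\end{equation}
where $\dual{b,d}:=b\partial d-d\partial b$. Put
\[
\rho(a\partial_x+b\partial):=\cP(a)\partial_x+\cR(b)\partial,\qquad
V_n:=J^{-1}\bigl(\partial(L^n)\,\partial_x-(L^n)_x\,\partial\bigr).
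\]
Then \eqref{hier} reads $\Psi_{t_n}=(\rho V_n)\Psi$. Since $J$ is invertible, an element of $\g$ is determined by its action on $\Psi$. In particular, $V_n$ is characterized by
\begin{equation}\label{V}
V_nL=0,\qquad V_nM=nL^{n-1},
\end{equation}
which gives $V_n=nL^{n-1}V_1$ and $[V_n,V_m]=0$. The next statement is the usual computation of the $r$-matrix formalism, compare \cite{BS}.

\begin{proposition}\label{curv}
The flows $t_n$ and $t_m$ commute at $\Psi$ if and only if $\cB(V_n,V_m)=0$, where
\[
\cB(X,Y):=\rho\bigl([\rho X,Y]+[X,\rho Y]\bigr)-[\rho X,\rho Y].
\]
\end{proposition}

\begin{proof}
Differentiating \eqref{V} gives $(V_n)_{t_m}\Psi+V_n(\rho V_m)\Psi=(\rho V_m)V_n\Psi$, that is, $(V_n)_{t_m}=[\rho V_m,V_n]$. Hence
\[
(\Psi_{t_n})_{t_m}=\bigl(\rho[\rho V_m,V_n]\bigr)\Psi+(\rho V_n)(\rho V_m)\Psi,
\]
and so $(\Psi_{t_m})_{t_n}-(\Psi_{t_n})_{t_m}=\cB(V_n,V_m)\Psi$.
\end{proof}

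Define four bilinear maps on $\A$:
\begin{align*}
Q(a,b)&:=\cP\bigl(\cP(a)b+a\cP(b)\bigr)-\cP(a)\cP(b),\\
T(a,b)&:=\cP\bigl(\cR(a)\partial b+a\partial\cP(b)\bigr)-\cR(a)\partial\cP(b),\\
U(a,b)&:=\cR\bigl(\cP(a)b+a\cR(b)\bigr)-\cP(a)\cR(b),\\
W(a,b)&:=\cR\bigl(\dual{\cR(a),b}+\dual{a,\cR(b)}\bigr)-\dual{\cR(a),\cR(b)}.
\end{align*}
For $X$ and $Y$ as in \eqref{br},
\begin{equation}\label{Bcomp}
\begin{split}
\cB(X,Y)={}&\bigl(Q(a,c_x)-Q(c,a_x)+T(b,c)-T(d,a)\bigr)\partial_x\\
&+\bigl(U(a,d_x)-U(c,b_x)+W(b,d)\bigr)\partial .
\end{split}
\end{equation}

A necessary condition can be expected only if there are enough nondegenerate pairs. We call $(\A,\partial)$ \emph{regular} if $\A$ is spanned by its invertible elements and is generated, as an algebra, by the elements $f$ with $\partial f$ invertible. Every field with $\partial\neq0$ is regular. So are $\C[p,p^{-1}]$ with $\partial=p^r\partial_p$ and $\C[[p]]$ with $\partial=\partial_p$. This covers all the algebras used in the examples of \cite{Sz}.

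\begin{theorem}\label{crit}
If $(\A,\partial)$ is regular, the following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] All flows of the hierarchy \eqref{hier} commute.
\item[\rm(ii)] The flows $t_1$ and $t_2$ commute.
\item[\rm(iii)] There are linear maps $S_1,S_2,S_3\colon\A\to\A$ such that, for all $a,b\in\A$,
\begin{subequations}\label{id}
\begin{align}
Q(a,b)&=S_1(ab),\label{ida}\\
T(a,b)&=S_1(a\partial b)+S_3(ab),\label{idb}\\
U(a,b)&=S_2(ab),\label{idc}\\
W(a,b)&=S_2(\dual{a,b}).\label{idd}
\end{align}
\end{subequations}
\end{enumerate}
The implication {\rm(iii)}$\Rightarrow${\rm(i)} holds without regularity.
\end{theorem}

The maps in (iii) are necessarily
\begin{equation}\label{S}
S_1(a)=Q(a,1),\qquad S_2(a)=U(1,a),\qquad S_3(a)=T(a,1),
\end{equation}
so \eqref{id} is a closed system of identities for $\cP$ and $\cR$.

\begin{proof}
Assume (iii) and put $S(a\partial_x+b\partial):=S_1(a)\partial_x+S_2(b)\partial$. By \eqref{br} and \eqref{Bcomp},
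\begin{equation}\label{BS}
\cB(X,Y)=S[X,Y]+S_3(bc-ad)\,\partial_x .
\end{equation}
The fields $V_n$ and $V_m$ commute and are both multiples of $V_1$, so $\cB(V_n,V_m)=0$. This proves (i), and (i) contains (ii).

Assume (ii). Call a bilinear map $F$ on $\A$ \emph{$f$-balanced} if $F(fa,b)=F(a,fb)$ for all $a,b$, and \emph{balanced} if this holds for every $f$. A balanced map satisfies $F(a,b)=F(ab,1)$. The elements $f$ for which $F$ is $f$-balanced form a subalgebra, so by regularity it is enough to test those with $\partial f$ invertible.

Fix such an $f$. Let $X=a\partial_x+b\partial$ with $a=a_0+a_1x$ and $b=b_0+b_1x$, where $a_0\in\A$ is invertible and $a_1,b_0,b_1\in\A$ are arbitrary. The problem
\begin{equation}\label{cauchy}
XL=0,\qquad XM=1,\qquad L|_{x=0}=f,\qquad M|_{x=0}=0
\end{equation}
can be solved recursively in powers of $x$. Its solution satisfies $aJ=\partial L$, so it is nondegenerate. By \eqref{V}, $V_1=X$ and $V_2=2LX$, whence $\cB(X,LX)=0$. At $x=0$ we have $L_x=-a_0^{-1}b_0\partial f$, and \eqref{Bcomp} gives
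\begin{subequations}\label{test}
\begin{gather}
Q(a_0,fa_1)-Q(fa_0,a_1)-Q(a_0,b_0\partial f)+T(b_0,fa_0)-T(fb_0,a_0)=0,\\
U(a_0,fb_1)-U(fa_0,b_1)-U\bigl(a_0,a_0^{-1}b_0^2\partial f\bigr)+W(b_0,fb_0)=0.
\end{gather}
\end{subequations}

First take $b_0=0$. The resulting equations are linear in $a_0$, so they hold for all $a_0\in\A$. Thus $Q$ and $U$ are balanced, which is \eqref{ida} and \eqref{idc}. Next put
\[
\widetilde T(a,b):=T(a,b)-S_1(a\partial b),\qquad \widetilde W(a,b):=W(a,b)-S_2(\dual{a,b}).
\]
Equations \eqref{test} become $\widetilde T(b_0,fa_0)=\widetilde T(fb_0,a_0)$ and $\widetilde W(b_0,fb_0)=0$. The first is again linear in $a_0$, so $\widetilde T$ is balanced, which is \eqref{idb}. Polarizing the second and using the skew-symmetry of $\widetilde W$, we find that $\widetilde W$ is balanced. A balanced map is symmetric, so $\widetilde W=0$. This is \eqref{idd}.
\end{proof}

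If $\A$ is a field, any one pair of flows $t_n$, $t_m$ with $n<m$ can be used in (ii). Indeed, replacing $XM=1$ by $XM=nL^{n-1}$ in \eqref{cauchy} leads to \eqref{test} with $f^{m-n}$ in place of $f$, and $f$ lies in the span of the elements $(f+\lambda)^{m-n}$, $\lambda\in\C$.

\section{Nijenhuis and other identities}\label{sec3}

The sufficient conditions of \cite{Sz} correspond to the special choice
\begin{equation}\label{old}
S_1=\kappa_1\cP,\qquad S_2=\kappa_2\cR,\qquad S_3=0,\qquad \kappa_1,\kappa_2\in\C .
\end{equation}
With this choice, \eqref{ida} is the Rota--Baxter identity \cite{Bax}, the identities \eqref{idb} and \eqref{idc} are the second and third conditions of \cite{Sz}, and \eqref{idd} is the skew-symmetric part of the fourth.

Unlike \eqref{old}, the system \eqref{id} is invariant under the shift $\rho\mapsto\rho+\mu$, $\mu\in\C$. The shift replaces $S$ by $S+2\mu\rho+\mu^2$ and does not change $S_3$.

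\begin{proposition}\label{nij}
Let $(\A,\partial)$ be regular and $\cP(1)\in\C$. Then the flows \eqref{hier} commute if and only if $\rho$ is a Nijenhuis operator on $\g$, that is,
\begin{equation}\label{N}
\rho\bigl([\rho X,Y]+[X,\rho Y]\bigr)-[\rho X,\rho Y]=\rho^2[X,Y].
\end{equation}
\end{proposition}

\begin{proof}
Sufficiency follows from Proposition~\ref{curv}. Both \eqref{id} and \eqref{N} are invariant under shifts, so for necessity we may assume $\cP(1)=0$. Then \eqref{S} gives $S_1=\cP^2$, $S_2=\cR^2$, $S_3=0$, and \eqref{BS} becomes \eqref{N}.
\end{proof}

Golubchik and Sokolov \cite{GS1,GS2} used \eqref{N} as a variant of the Yang--Baxter equation which suffices for solving Lax equations by factorization. For its associative version see \cite{CGM}. Proposition~\ref{nij} says that for the hierarchies \eqref{hier} this identity is also forced. The following two examples lie outside \eqref{old}.

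\begin{example}\label{exrat}
Let $\A=\C(p)$ and $\partial=\partial_p$. For $s\in\C$ let $\pi_s(a)$ be the principal part of $a$ at $p=s$, and let $\pi_\infty(a)$ be its polynomial part. Take $\cP=\cR=\sum_s\kappa_s\pi_s$, where $s$ runs over $\C\cup\{\infty\}$ and the $\kappa_s\in\C$ are arbitrary. This is an instance of a construction from \cite{GS1}. The spaces $\A_s:=\pi_s\A$ and their pairwise sums are closed under the product and under $\partial$. For $a\in\A_s$ and $b\in\A_{s'}$ we therefore get
\[
\cP^2(ab)-Q(a,b)=(\cP-\kappa_s)(\cP-\kappa_{s'})(ab)=0,
\]
and likewise for $T$, $U$, $W$. Hence \eqref{id} holds with $S_1=S_2=\cP^2$ and $S_3=0$. If the $\kappa_s$ take at least three values, then $\cP$ satisfies no quadratic equation, so no shift of this pair obeys \eqref{old}.
\end{example}

\begin{example}\label{exmult}
Let $\cP$ and $\cR$ be the multiplications by arbitrary $\varphi,\psi\in\A$. Then \eqref{id} holds, with $S_1$, $S_2$, $S_3$ the multiplications by $\varphi^2$, $\psi^2$ and $(\varphi-\psi)\partial\varphi$. Thus $S_3$ cannot be omitted from Theorem~\ref{crit}.
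\end{example}

To solve \eqref{id} we need another form of \eqref{ida} and \eqref{idc}. For $a\in\A$ define linear operators
\[
\delta_a f:=\cP(af)-f\cP(a),\qquad \eta_a f:=\cR(af)-f\cR(a).
\]
Both vanish on $\C$.

\begin{lemma}\label{delta}
The identity \eqref{ida} holds if and only if the operators $\delta_a$, $a\in\A$, commute. The identity \eqref{idc} holds if and only if
\begin{equation}\label{eta}
\eta_b\delta_af=\cR(a\,\eta_bf)-\cP(a)\,\eta_bf\qquad\text{for all } a,b,f\in\A.
\end{equation}
\end{lemma}

\begin{proof}
Expanding the definitions gives
\begin{align*}
Q(fa,b)-Q(a,fb)&=\cP(b\,\delta_af)-\cP(b)\,\delta_af-\cP(a\,\delta_bf)+\cP(a)\,\delta_bf=[\delta_b,\delta_a]f,\\
U(fa,b)-U(a,fb)&=\eta_b\delta_af-\cR(a\,\eta_bf)+\cP(a)\,\eta_bf .\qedhere
\end{align*}
\end{proof}

\section{Application to the field of Laurent series}\label{sec4}

Let $\A=\K:=\C((z))$, with valuation $\nu$ and ring of power series $\cO:=\C[[z]]$. Let $\partial=w\partial_z$, where $0\neq w\in\K$. Replacing $(\partial,\cR)$ by $(f\partial,f^{-1}\cR f)$, $f\ne0$, changes neither $\rho$ nor the hierarchy, so we are free to normalize $\partial$.

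We assume that $\cP$ and $\cR$ are continuous in the $z$-adic topology. This means that they act term by term and that $\cP(z^n),\cR(z^n)\to0$ as $n\to+\infty$. Each coefficient of $\cP(a)$ or $\cR(a)$ is then a finite linear combination of coefficients of $a$. We say that a property holds for \emph{small} $a$ if it holds whenever $\nu(a)$ is large enough.

A \emph{coordinate} is an element $p\in\K$ with $\nu(p)=\pm1$. It defines a decomposition $\K=\K_+\oplus\K_-$:
\begin{alignat*}{3}
&\K_+=\C[p],&\qquad&\K_-=p^{-1}\C[[p^{-1}]]&\qquad&\text{if }\nu(p)=-1,\\
&\K_+=p^{-1}\C[p^{-1}],&&\K_-=\C[[p]]&&\text{if }\nu(p)=1.
\end{alignat*}
Let $\Pi$ be the projection onto $\K_+$, and write $a_+=\Pi a$, $a_-=a-\Pi a$. The operator $\Pi$ vanishes on small elements.

We call $\Psi$ \emph{standard} if $zL,M\in\C[[x,z]]$ and both $zL$ and $M_x$ are invertible in this ring. Thus $L$ has a simple pole and $M$ is regular, as for the usual Lax and Orlov functions at zero times. Standard pairs are nondegenerate.

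\begin{theorem}\label{class}
For continuous linear operators $\cP$, $\cR$ on $\K$ the following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] All flows of the hierarchy \eqref{hier} commute.
\item[\rm(ii)] All flows commute at every standard pair.
\item[\rm(iii)] Either $\cP$ and $\cR$ are both multiplication operators, or there are a coordinate $p$, a nonzero polynomial $h$ of degree at most two, and constants $\kappa\neq0$ and $\mu$ such that
\begin{equation}\label{sol}
\cP=\cR=\kappa\Pi+\mu\qquad\text{in the normalization}\qquad\partial=h(p)\partial_p .
\end{equation}
\end{enumerate}
\end{theorem}

The solutions listed in \cite[Section~4]{Sz} are those for which $h$ is a monomial. To prove the theorem we first solve \eqref{ida} alone, in two lemmas.

\begin{lemma}\label{order}
If $\cP$ is continuous and satisfies \eqref{ida}, then $\nu(\cP(z^n))-n$ is bounded below for $n\in\mathbb{Z}$.
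\end{lemma}

\begin{proof}
Put $v_n:=\nu(\cP(z^n))$ and $Da:=\delta_az=\cP(za)-z\cP(a)$. The relation $\delta_a\delta_cz=\delta_c\delta_az$ reads
\begin{equation}\label{D}
\cP(a\,Dc)=\cP(a)\,Dc+\cP(c\,Da)-\cP(c)\,Da .
\end{equation}
By continuity there is an integer $N$ with $v_j\geqslant2$ for all $j\geqslant N$. Then also $\nu(Dz^j)\geqslant 2$ for $j\geqslant N$. We claim that no $n$ has all three of the following properties:
\[
\text{(a) } n-v_n>N;\qquad \text{(b) } v_m>v_n\text{ for all }m>n;\qquad \text{(c) } v_{n-1}\geqslant v_n\ \text{ or }\ v_{n+1}\geqslant v_n+2 .
\]
Suppose that $n$ has them. By (b), $\nu(\cP(e))=v_n$ if $\nu(e)=n$, and $\nu(\cP(e))>v_n$ if $\nu(e)>n$. Take $c=z^{n-1}$ in the first case of (c) and $c=z^n$ in the second. Then $\nu(Dc)$ equals $v_n$ or $v_n+1$, respectively, and $\nu(\cP(c))\geqslant v_n$. Take $a=z^j$ with $j=n-\nu(Dc)$, so that $j\geqslant N$ by (a). The left-hand side of \eqref{D} has valuation exactly $v_n$. On the right, the first and third terms have valuation at least $v_n+2$. The second has valuation greater than $v_n$, because $\nu(c\,Da)\geqslant n+1$. This contradiction proves the claim.

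Suppose now that $s_n:=n-v_n$ is unbounded above for $n\geqslant0$. Choose $\sigma>\max(N,s_0)$, and let $n_0$ be the least positive integer with $s_{n_0}\geqslant\sigma$. Then $v_{n_0-1}\geqslant v_{n_0}$. Since $v_m\to\infty$, there is a largest $n\geqslant n_0$ at which $\min_{m\geqslant n_0}v_m$ is attained. This $n$ satisfies (a), (b) and $v_{n-1}\geqslant v_n$, which is impossible.

Finally, suppose that $s_n$ is unbounded above for $n<0$. Choose $\sigma$ larger than $N$ and than all $s_m$ with $m\geqslant0$, and let $n$ be the largest integer with $s_n\geqslant\sigma$. For $m>n$ we have $s_m<s_n$, and hence $v_m\geqslant v_n+2$. Again $n$ satisfies (a), (b) and (c).
\end{proof}

\begin{lemma}\label{formP}
If $\cP$ is continuous and satisfies \eqref{ida}, then $\cP(a)=\Pi(ga)+\varphi a$ for some coordinate $p$ and some $g,\varphi\in\K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{order}, $\cP(z^n)=\sum_{k\geqslant k_0}\theta_k(n)z^{n+k}$ with $k_0$ independent of $n$. If all the functions $\theta_k$ are constant, then $\cP$ is a multiplication and we take $g=0$. Otherwise let $k$ be the least index with $\theta_k$ nonconstant, and replace $\cP$ by
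\[
a\mapsto\cP(z^{-k}a)-\cP(1)z^{-k}a .
\]
This replaces $\delta_a$ by $\delta_{z^{-k}a}$, so it affects neither the hypothesis nor the conclusion. We may therefore assume that $\cP(z^n)=\theta(n)z^n+\cdots$ with $\theta$ nonconstant, where dots denote higher powers of $z$. Then
\begin{equation}\label{lead}
\delta_{z^m}z^n=\bigl(\theta(m+n)-\theta(m)\bigr)z^{m+n}+\cdots .
\end{equation}
The coefficient of $z^{m+n}$ in $[\delta_1,\delta_{z^m}]z^n=0$ gives
\[
\bigl(\theta(m+n)-\theta(m)\bigr)\bigl(\theta(m+n)-\theta(n)\bigr)=0 .
\]
Hence $\theta$ is constant on the positive integers and on the negative integers, and $\theta(0)$ is one of these two values. So there are $l\in\{0,1\}$ and $\alpha\neq\beta$ with $\theta(n)=\alpha$ for $n<l$ and $\theta(n)=\beta$ for $n\geqslant l$.

Put $\delta':=\delta_{z^{l-1}}$ and $\delta'':=\delta_{z^l}$. By \eqref{lead},
\[
\delta'z^n=(\beta-\alpha)z^{n+l-1}+\cdots\quad(n\geqslant1),\qquad
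\delta''z^n=(\alpha-\beta)z^{n+l}+\cdots\quad(n\leqslant-1).
\]
Thus $\delta'$ maps $z\cO$ bijectively onto $z^l\cO$, and $\ker\delta''\subset\cO$. Consequently
\begin{equation}\label{ker}
\ker\delta'\cap\cO=\ker\delta'\cap\ker\delta''=\C .
\end{equation}

We now construct the coordinate. If $l=0$, choose $p\in z\cO$ with $\delta'p=1$; then $\nu(p)=1$. If $l=1$, then $\delta'z^{-1}\in\cO$ by \eqref{lead}, and we can choose $p\in z^{-1}+z\cO$ with $\delta'p\in\C$. In both cases $\delta''p\in\cO$ and $\delta'\delta''p=\delta''\delta'p=0$, so $\delta''p\in\C$. Every $\delta_a$ commutes with $\delta'$ and $\delta''$, and therefore both of them annihilate $\delta_ap$. By \eqref{ker},
\[
\delta_ap=\cP(pa)-p\cP(a)\in\C\qquad\text{for all }a\in\K .
\]
This is a continuous linear functional of $a$. On the other hand, $\Pi(pa)-p\Pi(a)$ is, up to a fixed sign, the coefficient of $p^{-1}$ in $a$. Every continuous functional on $\K$ is the coefficient of $p^{-1}$ in $ga$ for some $g\in\K$. For a suitable $g$, the continuous operator $a\mapsto\cP(a)-\Pi(ga)$ therefore commutes with multiplication by $p$. Since $\C[p,p^{-1}]$ is dense in $\K$, this operator is a multiplication.
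\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
(iii)$\Rightarrow$(i). Multiplications are covered by Example~\ref{exmult}. If $\deg h\leqslant2$, both $\K_+$ and $\K_-$ are closed under the operations $ab$ and $a\,h\partial_pb$. Checking on arguments from $\K_\pm$, we see that $\cP=\cR=\Pi$ satisfies \eqref{id} with $S_1=S_2=\Pi$ and $S_3=0$. Scaling and shifting $\rho$ preserve \eqref{id}.

(ii)$\Rightarrow$(i). Normalize $\partial=\partial_z$. Fix $f$ with $\nu(f)=-1$ and arbitrary $a_1,b_0,b_1\in\K$. Let $a_0$ be any element whose valuation $1-n\leqslant0$ is less than those of $a_1$, $b_0$, $b_1$. Solve \eqref{cauchy} with $XM=nL^{n-1}$ in place of $XM=1$. Here $z^{n-1}a$ is invertible in $\C[[x,z]]$ and $b/a\in z\C[[x,z]]$, so the solution is a standard pair. For it $V_n=X$ and $V_{n+1}=\frac{n+1}{n}LX$, and hence \eqref{test} holds. The allowed $a_0$ span $\K$ and the allowed $f$ generate $\K$ as an algebra, so the proof of Theorem~\ref{crit} yields \eqref{id}, and thus (i). The converse implication is trivial.

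(i)$\Rightarrow$(iii). Take $p$, $g$, $\varphi$ from Lemma~\ref{formP}. Normalize $\partial=\partial_p$ and denote this derivation by a prime. By Theorem~\ref{crit}, the identities \eqref{id} hold. Since $\delta_ap\in\C$, equation \eqref{eta} with $f=p$ gives
\[
\cR(a\,\eta_bp)=\cP(a)\,\eta_bp .
\]
If $\eta_bp=0$ for all $b$, then $\cR$ commutes with $p$ and is a multiplication. Otherwise $\cR=h\cP h^{-1}$ for some nonzero $h\in\K$. If $g=0$, then $\cP$ and $\cR$ are multiplications in both cases, so assume $g\neq0$.

Write $\cP=\cP_1+\varphi$ and $\cR=\cR_1+\psi$, where $\cP_1(a)=\Pi(ga)$. In the first case $\cR_1=0$. In the second, $\cR_1=h\cP_1h^{-1}$ and $\psi=\varphi$. Put $\chi:=\varphi-\psi$, and let $T_1$ be the map $T$ of the pair $(\cP_1,\cR_1)$. Expanding, and using the Rota--Baxter identity for $\Pi$, we get
\begin{align*}
Q(a,b')&=\Pi(g^2ab')+2\cP_1(\varphi ab')+\varphi^2ab',\\
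T(a,b)&=T_1(a,b)+\cP_1\bigl((\varphi+\psi)ab'+\varphi'ab\bigr)+\chi a(\cP_1b)'-\varphi'b\,\cR_1(a)+\varphi^2ab'+\chi\varphi'ab .
\end{align*}
By \eqref{ida} and \eqref{idb}, the map $T(a,b)-Q(a,b')$ is balanced. Dropping the terms that depend only on $ab$, we find that
\[
F(a,b):=T_1(a,b)-\Pi\bigl(g(g+\chi)ab'\bigr)+\chi a(\cP_1b)'-\varphi'b\,\cR_1(a)
\]
is balanced too.

Suppose that $\cR_1=0$. Then $T_1(a,b)=\Pi(ga(\cP_1b)')$. For small $p^j$ we have $\cP_1(p^j)=0$, so
\[
F(e,1)=F(ep^{-j},p^j)=-j\,\Pi\bigl(g(g+\chi)ep^{-1}\bigr)\qquad\text{for all }e\in\K .
\]
The left-hand side does not depend on $j$. Hence $\chi=-g$ and $F=0$. But then $(ga(\cP_1b)')_-=0$ for all $a$ and $b$. This is false, since $(\cP_1b)'\ne0$ for some $b$.

Thus $\cR_1=h\cP_1h^{-1}$ and $\chi=0$. With $\gamma:=g'/g$,
\begin{align*}
F(ha/g,b/g)&=\bigl(ha_+(b'-\gamma b)+hab_+'\bigr)_+-ha_+b_+'-\bigl(ha(b'-\gamma b)\bigr)_+-g^{-1}h\varphi'a_+b\\
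&=(h\gamma a_-b)_+-g^{-1}h\varphi'a_+b-(ha_+b_+')_--(ha_-b_-')_+ .
\end{align*}
This must equal $\Sigma(ab)$ for a linear map $\Sigma$. Every $e\in\K$ is the product of a monomial in $\K_+$ and an element of $\K_-$. Taking first $a\in\K_+$, $b\in\K_-$ and then $a\in\K_-$, $b\in\K_+$, we obtain
\[
\Sigma(e)=-g^{-1}h\varphi'e=(h\gamma e)_+\qquad\text{for all }e\in\K .
\]
The last expression vanishes for small $e$, so $\varphi'=0$. It follows that $\Sigma=0$ and $\gamma=0$. Hence $g=\kappa$ and $\varphi=\mu$ are constants.

What remains of the identity says that $\K_+$ and $\K_-$ are closed under $(a,b)\mapsto hab'$. The choice $a=1$, $b=p$ shows that $h$ contains no negative powers of $p$. The choice $a=b=p^{-1}$ shows that $hp^{-3}$ contains only negative powers. So $h$ is a polynomial of degree at most two. Passing to $\partial=h\partial_p$ replaces $\cR$ by $h^{-1}\cR h=\cP$, which gives \eqref{sol}.
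\end{proof}

The constants in \eqref{sol} are inessential. The factor $\kappa$ rescales the times. The substitution
\begin{equation}\label{shift}
M\mapsto M+\mu\sum_n nt_nL^{n-1}
\end{equation}
does not change $J$ or $V_n$, and by \eqref{V} it takes solutions for $\rho$ to solutions for $\rho+\mu$. We identify hierarchies that differ by these operations or by a change of the variable $z$. The hierarchies in which $\cP$ and $\cR$ are the same multiplication operator are called \emph{trivial}, since in them $L$ does not evolve. We say that a hierarchy \emph{preserves the simple pole} if, at every standard pair, all $L_{t_n}$ have at most a simple pole.

\begin{proposition}\label{seven}
Exactly seven nontrivial hierarchies from Theorem~{\rm\ref{class}} preserve the simple pole. On $\K=\C((p^{-1}))$ they are
\begin{equation}\label{H}
\Psi_{t_n}=\left[\frac{(L^n)_p}{J}\right]_{\geqslant l}\Psi_x-H\left[\frac{(L^n)_x}{HJ}\right]_{\geqslant0}\Psi_p,\qquad J=L_pM_x-L_xM_p,
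\end{equation}
where $[\,\cdot\,]_{\geqslant l}$ keeps the powers $p^i$ with $i\geqslant l$, and
\[
l=0,\quad H\in\{1,\ p,\ p^2,\ p^2-1\},\qquad\text{or}\qquad l=1,\quad H\in\{p,\ p^2,\ p(p-1)\}.
\]
\end{proposition}

\begin{proof}
For multiplications, $L_{t_n}=n(\varphi-\psi)L^{n-1}J^{-1}L_x\partial L$. If $\varphi\neq\psi$ and $L_x|_{x=0}\ne0$, its pole order is unbounded in $n$.

Consider \eqref{sol} with $\kappa=1$ and $\mu=0$. By \eqref{V}, $L_{t_n}=((\rho-1)V_n)L$, and $(\rho-1)V_n$ takes values in $\K_-\partial_x+h\K_-\partial_p$. If $\nu(p)=-1$, or if $\nu(p)=1$ and $h(0)=0$, then
\begin{equation}\label{tang}
\K_-\partial_x+h\K_-\partial_p\subset\cO\partial_x+z\cO\partial_z,
\end{equation}
so the simple pole is preserved. If $\nu(p)=1$ and $h(0)\neq0$, take $L=(1+x)/p$ and $M=x$. Then $V_2=2L\partial_x+2\partial_p$ and $\rho V_2=2L\partial_x$, so $L_{t_2}$ has a double pole.

For $\nu(p)=-1$ we obtain \eqref{H} with $l=0$ and $H=h$. For $\nu(p)=1$, $h(0)=0$, replacing $p$ by $1/p$ gives \eqref{H} with $l=1$ and $H=p^3h(1/p)$. This is an arbitrary nonzero polynomial of degree at most two with $H(0)=0$. The image of $\cP$ determines $l$. It also determines $p$, up to an affine map if $l=0$ and up to scaling if $l=1$. The image of $\cR$ then determines $H$ up to a constant factor. The stated polynomials represent the orbits of these transformations.
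\end{proof}

The case $l=0$, $H=1$ is the Manakov--Santini hierarchy \cite{B1,BCC}. The five cases $H=p^k$ occur in \cite{Sz}, while the two cases in which $H$ has distinct roots do not. We show next that all seven are closely related. The transformation is of the kind used by Bogdanov for Toda type hierarchies \cite{B2}; see \cite{B3,DFK} for related results on individual systems.

Fix finitely many times $t_1,\dots,t_N$ and consider solutions of the form
\begin{equation}\label{form}
L=up+b+O(p^{-1}),\qquad \widetilde M:=M-\sum_{n=1}^N nt_nL^{n-1}=m+O(p^{-1}).
\end{equation}
The coefficients lie in $\C[[x,t_1,\dots,t_N]]$, the series $u$ and $m_x$ are invertible, and $m$ vanishes at the origin. We call such a solution \emph{normalized} if $u=1$, $b=0$ and $m=x$.

\begin{proposition}\label{hod}
For each of the hierarchies \eqref{H}, the change of variables
\[
(x,p)\mapsto(\xi,\lambda):=(m,\,up+b)
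\]
maps the solutions of the form \eqref{form} onto the normalized solutions of the Manakov--Santini hierarchy.
\end{proposition}

\begin{proof}
The operator $\partial_{t_n}-\rho V_n$ annihilates $\Psi$, and its values on $\xi$ and $\lambda$ are polynomials in $p$. In the new variables it therefore has the form $\hat\partial_{t_n}-Y_n$, where $\hat\partial_{t_n}$ is taken at fixed $\xi,\lambda$ and the vector field $Y_n$ is polynomial in $\lambda$. The field $V_n$ is defined invariantly by \eqref{V}, and
\[
(Y_n-V_n)L=\hat\partial_{t_n}L,\qquad (Y_n-V_n)\widetilde M=\hat\partial_{t_n}\widetilde M .
\]
Now $L=\lambda+O(\lambda^{-1})$ and $\widetilde M=\xi+O(\lambda^{-1})$. So the right-hand sides are $O(\lambda^{-1})$, and the Jacobi matrix of $(L,\widetilde M)$ with respect to $(\lambda,\xi)$ is the identity up to $O(\lambda^{-1})$. Hence both components of $Y_n-V_n$ are $O(\lambda^{-1})$. This means that $Y_n$ is the polynomial part of $V_n$, which is the Manakov--Santini hierarchy.

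Conversely, take a normalized solution of that hierarchy. Its value at zero times is a standard pair. The flows of $\rho-1$ commute by Theorem~\ref{class}, and by \eqref{tang} they preserve the form of $(L,\widetilde M)$. Taylor expansion in the times thus gives a common formal solution with this initial value, and \eqref{shift} turns it into a solution \eqref{form} of \eqref{H}. At zero times our change of variables is the identity. The transformed solution and the given one have the same initial value, so they coincide.
\end{proof}

It remains to write down the first systems of the two additional hierarchies. We put $y=2t_2$ and $t=3t_3$, and keep a parameter $\varepsilon$ in $H$. Any $\varepsilon\neq0$ can be scaled to $1$.

\subsection{The case of $l=0$ and $H=p^2-\varepsilon$}

Here $(\rho-1)V_n=O(p^{-1})\partial_x+O(p)\partial_p$. So $m$ does not evolve, and we take $m=x$. In the variable $\lambda=up+b$ write $L=\lambda+q\lambda^{-1}+\cdots$ and $\widetilde M=x+v\lambda^{-1}+\cdots$. By Proposition~\ref{hod}, the Lax operators become those of the Manakov--Santini system \cite{MS,Sz}:
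\[
\partial_y-(\lambda-v_x)\partial_x+q_x\partial_\lambda,\qquad
\partial_t-(\lambda^2-v_x\lambda+q-v_y)\partial_x+(q_x\lambda+q_y)\partial_\lambda .
\]
Put $a:=b-v_x$ and $c:=q-v_y$. In the original variables, the $\partial_p$-components of these operators are divisible by $H$. Applying the operators to the function $\lambda=up+b$ we therefore get
\[
\lambda_y\equiv(up+a)\lambda_x+q_x,\qquad \lambda_t\equiv\lambda\lambda_y+c\lambda_x+q_y\pmod{p^2-\varepsilon}.
\]
The constant terms give
\[
q_x=b_y-ab_x-\varepsilon uu_x,\qquad q_y=b_t-bb_y-cb_x-\varepsilon uu_y .
\]
The coefficients of $p$, together with $c_x=q_x+(a-b)_y$ and $q_{xy}=q_{yx}$, give the system
\begin{equation}\label{sys1}
\begin{aligned}
u_y&=au_x+ub_x,&\qquad u_t&=(ub)_y+cu_x,\\
c_x&=a_y-ab_x-\varepsilon uu_x,&(b_t-bb_y-cb_x)_x&=(b_y-ab_x)_y .
\end{aligned}
\end{equation}
Where $u_x\neq0$, the first line determines $a$ and $c$, and the second line is a second-order system for the two fields $u$ and $b$. The Lax pair is
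\begin{align*}
\Psi_y&=(up+a)\Psi_x-u_x(p^2-\varepsilon)\Psi_p,\\
\Psi_t&=(up+b)\Psi_y+c\Psi_x-u_y(p^2-\varepsilon)\Psi_p .
\end{align*}

\subsection{The case of $l=1$ and $H=p(p-\varepsilon)$}

Now $J=um_x+O(p^{-1})$. Reading off the leading coefficients in \eqref{H}, we find
\begin{align*}
\Psi_y&=\frac{u}{m_x}\,p\,\Psi_x-\frac{u_x}{m_x}\,p(p-\varepsilon)\Psi_p,\\
\Psi_t&=(up+s)\Psi_y-d\,p(p-\varepsilon)\Psi_p
\end{align*}
for some functions $s$ and $d$ independent of $p$. The coefficient of $p^2$ in the second equation for $L$ gives $d=u_y$. The compatibility conditions of this Lax pair are
\begin{equation}\label{sys2}
\begin{gathered}
\left(\frac{u}{m_x}\right)_t=\left(\frac{su}{m_x}\right)_y+\varepsilon\frac{uu_y}{m_x},\qquad
\left(\frac{u_x}{m_x}\right)_t=\left(\frac{su_x}{m_x}\right)_y+u_{yy},\\
s_x=-u\left(\frac{m_x}{u}\right)_y-\varepsilon u_x .
\end{gathered}
\end{equation}
For $\varepsilon=0$ this is the system of \cite[Section~4.2]{Sz} that reduces to the $r$-th dispersionless Harry Dym equations. Thus \eqref{sys2} is an integrable deformation of that system, in which the double root of $H$ splits into two simple roots.

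\end{document}
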